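# p-DG KLR algebras of Kac–Moody type

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary simply-laced graph and any prime $p$, we show that the monomial modules over the $p$-DG Khovanov–Lauda–Rouquier algebras generate a triangulated category whose Grothendieck ring is the positive half of Lusztig's small quantum group. This proves a conjecture of Khovanov and Qi up to idempotent completion, in all simply-laced Kac–Moody types.

## 1 Introduction

### 1.1 Background

The KLR algebras $R_\nu$ of a graph $\Gamma$ categorify the positive half of the associated quantum group at a generic value of $q$ [KL1, KL2, Ro]. Hopfological algebra [Kh, Q1] provides a way to specialize $q$ to a root of unity. Over a field of characteristic $p$, one equips the algebras with a derivation satisfying $\partial^p=0$. The Grothendieck group of the compact derived category is then a module over
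$$\mathbb O_p=\mathbb Z[q]/(1+q^2+\cdots+q^{2p-2}).$$

Khovanov and Qi found such a derivation on $R_\nu$ for every simply-laced graph. They conjectured that the resulting Grothendieck ring $K_0(R)$ is a positive half of the small quantum group [KQ, Conjecture 4.18]. They proved this for $\mathfrak{sl}_2$, and showed in general that the quantum Serre relations and the relations $E_i^p=0$ hold in $K_0(R)$. Stephens [Ste] treated $\mathfrak{sl}_3$, using Stošić's description of all indecomposable projective modules [Sto]. As explained in [EQ3, Section 1.3], no such description can be expected in general.

The conjecture has two halves. One must determine all relations among the classes $[P_i]$ of the generating modules, and one must show that these classes generate. The first half does not follow from [KQ], because the small quantum group has further relations. Already in finite type the $p$th powers of all root vectors vanish. In this paper we settle the first half for every graph.

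Our method comes from the work of Qi and Sussan on $p$-DG quiver Schur algebras [QS], which computes a Grothendieck group without decomposing modules into indecomposables. It uses contractible complexes to show that a few modules generate all the others [QS, Sections 7.3 and 8.3]. It then splits the Grothendieck group by a semi-orthogonal decomposition attached to a $\partial$-stable ideal [QS, Section 4.4]. We apply both steps to the ideal generated by the divided powers $E_i^{(n)}$ with $n\ge p$.

### 1.2 Summary

Let $U_{\mathbb O_p}$ be Lusztig's divided power form of the positive half of the quantum group, specialized to $\mathbb O_p$. The *small quantum group* $u$ is its subalgebra generated by the $E_i$. Each word $w$ in the vertices of $\Gamma$ gives a $p$-DG module $P_w=Re(w)$. Let $\mathcal D^f(R)$ be the triangulated category generated by the grading shifts of these modules. Its idempotent completion is the compact derived category $\mathcal D^c(R)$.

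**Theorem (5.5).** *For every simply-laced graph and every prime $p$, the assignment $E_i\mapsto[P_i]$ defines an isomorphism of $\mathbb O_p$-algebras*
$$u\cong K_0(\mathcal D^f(R)).$$
*This algebra is a subalgebra of $K_0(R)=K_0(\mathcal D^c(R))$, and a direct summand of it as an $\mathbb O_p$-module.*

We do not prove that the complementary summand vanishes. Its vanishing is equivalent to $\mathcal D^f(R)$ being idempotent complete, and this is the part of the conjecture on the algebra $K_0(R)$ that we leave open. We also do not categorify the coproduct.

Along the way we categorify the divided power form in the same sense (Theorem 5.2), and we identify $u$ with the Weyl module of highest weight $(p-1)\rho$ (Corollary 5.6). Another candidate for the small quantum group is the quotient of $u$ by the radical of its bilinear form. We show that the conjecture is false for that candidate whenever $\Gamma$ is a cycle of length divisible by $p$ (Corollary 5.7).

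### 1.3 Organization

In Section 2 we give a presentation of the divided power form over $\mathbb Z[q^{\pm1}]$. Section 3 collects the hopfological algebra we need. In Section 4 we recall the $p$-DG KLR algebras and lift the defining relations to $p$-DG modules. The main results are proved in Section 5.

## 2 The quantum group at a root of unity

### 2.1 Integral forms

Let $\Gamma$ be a finite graph with vertex set $I$, without loops or multiple edges. Fix an orientation. On the lattice with basis $\{\alpha_i\}_{i\in I}$ put
$$\langle\alpha_i,\alpha_j\rangle=\delta_{ij}-\#\{\text{arrows } i\to j\},\qquad(\mu,\nu)=\langle\mu,\nu\rangle+\langle\nu,\mu\rangle .$$
For $J\subset I$, write $\mathbb N[J]$ for the nonnegative span of the $\alpha_j$ with $j\in J$.

Let $A=\mathbb Z[q^{\pm1}]$. Let $U=\bigoplus_{\nu\in\mathbb N[I]}U_\nu$ be the $A$-subalgebra of the positive half of the quantum group generated by the divided powers $E_i^{(n)}$.

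A *thick word* is an expression $\mathbf w=i_1^{(n_1)}\cdots i_r^{(n_r)}$ with all $n_k\geq1$. It is *thin* if all $n_k=1$. We put $E_{\mathbf w}=E_{i_1}^{(n_1)}\cdots E_{i_r}^{(n_r)}$. Letters of thickness zero are omitted.

The following relations hold in $U$. The last family consists of Lusztig's higher Serre relations [Lu, 7.1.5].
$$E_i^{(a)}E_i^{(b)}={a+b\brack a}E_i^{(a+b)},\tag{2.1}$$
$$E_i^{(a)}E_j^{(b)}=E_j^{(b)}E_i^{(a)}\qquad(i\neq j\text{ not adjacent}),\tag{2.2}$$
$$\sum_{s=0}^n(-1)^sq^{s(n-m-1)}E_i^{(s)}E_j^{(m)}E_i^{(n-s)}=0\qquad(i,j\text{ adjacent},\ n>m\ge1).\tag{2.3}$$

We use three more facts from [Lu].

- **(U1)** $U$ is free over $A$ on the canonical basis $\mathbf B$. For all $i$ and $n$, each of $\sum_{m\ge n}UE_i^{(m)}$ and $\sum_{m\ge n}E_i^{(m)}U$ is spanned by a subset of $\mathbf B$ [Lu, 14.3.2, 14.4].
- **(U2)** There is a coproduct $r:U\to U\otimes U$, multiplicative for the product $(x\otimes y)(x'\otimes y')=q^{-(|y|,|x'|)}xx'\otimes yy'$. For homogeneous $x$ of nonzero weight, $r(x)-x\otimes1-1\otimes x$ has both tensor factors of nonzero weight [Lu, 1.2, 1.4].
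- **(U3)** Let $i,j$ be adjacent. The weight space $U_{c\alpha_i+b\alpha_j}$ has rank $\min(b,c)+1$. If $c\ge b$, it has the basis $E_j^{(a)}E_i^{(c)}E_j^{(b-a)}$ with $0\le a\le b$ [Lu, 14.5.4].

**Definition 2.1.** Put $U_{\mathbb O_p}=U\otimes_A\mathbb O_p$. Let $u\subset U_{\mathbb O_p}$ be the span of the $E_w$ with $w$ thin. Let $\mathfrak J$ be the right ideal $\sum_{i,\,n\ge p}E_i^{(n)}U_{\mathbb O_p}$.

If $p\nmid n$, the quantum integer $[n]$ is a power of $q$ times a cyclotomic unit. It is therefore invertible in $\mathbb O_p$.

### 2.2 A presentation

For $J\subset I$, put
$$U_J=\bigoplus_{\mu\in\mathbb N[J]}U_\mu,\qquad M_J=\sum_{j\in J,\ n\geq1}UE_j^{(n)} .$$
We write $M_j$ for $M_{\{j\}}$. By (U1), $M_J$ is spanned by a subset of $\mathbf B$. Let $\mathbf B^J$ be the complement of this subset.

**Lemma 2.2.** *The set $\mathbf B^J$ is a basis of $U$ as a right $U_J$-module.*

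*Proof.* We have $U=A\mathbf B^J+M_J$, so $\mathbf B^J$ generates by induction on the height.

Let $\varrho:U\to(U/M_J)\otimes U_J$ be $r$ followed by the two projections. For $y\in U_J$, every term of $r(y)$ other than $1\otimes y$ has its first factor in $M_J$. Since $M_J$ is a left ideal, $\varrho(xy)=\varrho(x)(1\otimes y)$.

Suppose that $\sum_bb\,y_b=0$ with $b\in\mathbf B^J$ and $y_b\in U_J$ not all zero. Let $h$ be the largest height of a $b$ with $y_b\ne0$. Apply $\varrho$ and take the part whose first factor has height $h$. This gives $\sum_{\mathrm{ht}(b)=h}b\otimes y_b=0$, which is impossible. ∎

**Theorem 2.3.** *The $A$-algebra $U$ is presented by the generators $E_i^{(n)}$ and the relations (2.1)–(2.3).*

*Proof.* Let $\widetilde U$ be the algebra with this presentation. We prove that the surjection $\pi:\widetilde U_\nu\to U_\nu$ is injective by induction on the height of $\nu$. In smaller heights we identify $\widetilde U$ with $U$. Define $\widetilde M_J\subset\widetilde U$ by the same formula as $M_J$.

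*Step 1. If $\nu\notin\mathbb N[J]$, then $\pi$ is injective on $(\widetilde M_J)_\nu$.*

This module is spanned by products $xy$ with $y\in U_\mu$, $0\ne\mu\in\mathbb N[J]$ and $x\in U_{\nu-\mu}$. Expand $x$ by Lemma 2.2. It follows that $(\widetilde M_J)_\nu$ is spanned by products $by'$, where $b\in\mathbf B^J$ and $y'$ runs through a homogeneous $A$-basis of the part of $U_J$ of nonzero weight. Both factors have height less than that of $\nu$, since $\nu\notin\mathbb N[J]$. The images of these products in $U$ are linearly independent by Lemma 2.2.

*Step 2. The support of $\nu$ has at most two vertices.*

If the support contains no edge, (2.1) and (2.2) show that $\widetilde U_\nu$ is a cyclic $A$-module, and we are done. Otherwise $\nu=c\alpha_i+b\alpha_j$ with $i,j$ adjacent and $b,c\ge1$.

By (U1), the module $U/M_j$ is free. In weight $c'\alpha_i+b'\alpha_j$ its rank is the difference of the ranks of $U$ in that weight and in that weight minus $\alpha_j$. By (U3), it is therefore zero if $c'<b'$. If $c'\ge b'$, it has rank one and is generated by $E_j^{(b')}E_i^{(c')}$.

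Every monomial of weight $\nu$ is a generator times a monomial of smaller height. Hence $Q=(\widetilde U/\widetilde M_j)_\nu$ is spanned by the elements
$$N_t=E_i^{(c-t)}E_j^{(b)}E_i^{(t)},\qquad0\le t\le c .$$

- If $t<b$, then $N_t\in\widetilde M_j$. This is clear for $t=0$, and otherwise follows from (2.3) with $i$ and $j$ interchanged.
- If $t>b$, multiply (2.3) for $(n,m)=(t,b)$ on the left by $E_i^{(c-t)}$. This expresses $N_t$ through the $N_{t'}$ with $t'<t$.

So $Q$ is zero if $c<b$, and cyclic if $c\ge b$. In both cases $Q\to(U/M_j)_\nu$ is an isomorphism. By Step 1 with $J=\{j\}$, so is $\pi$.

*Step 3. The support of $\nu$ has at least three vertices.*

By Step 1, each $b\in\mathbf B\cap(M_i)_\nu$ has a unique preimage $\tilde b_i\in\widetilde M_i$. By (U1), these preimages span $(\widetilde M_i)_\nu$.

Suppose that $b$ lies in both $M_i$ and $M_j$. Then $\tilde b_i$ and $\tilde b_j$ lie in $\widetilde M_{\{i,j\}}$ and have the same image. They are equal, by Step 1 with $J=\{i,j\}$.

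Thus $\widetilde U_\nu=\sum_i(\widetilde M_i)_\nu$ is spanned by one preimage of each element of $\mathbf B\cap U_\nu$. Hence $\pi$ is injective. ∎

## 3 Elements of hopfological algebra

Fix a field $\Bbbk$ of characteristic $p$, and let $H=\Bbbk[\partial]/(\partial^p)$ with $\deg\partial=2$. A *$p$-complex* is a graded $H$-module. It is *acyclic* if it is free over $H$. An extension of acyclic $p$-complexes is acyclic, and so is the tensor product of an acyclic $p$-complex with any other.

A $p$-DG algebra $B$ is a graded algebra with a derivation of degree two satisfying $\partial^p=0$. Let $\mathcal H(B)$ be the homotopy category of $p$-DG modules. We recall the following from [Q1].

- The category $\mathcal H(B)$ is triangulated and has arbitrary direct sums. A short exact sequence of $p$-DG modules that splits over $B$ gives a distinguished triangle.
- The thick subcategory of $\mathcal H(B)$ generated by the shifts $B\{m\}$ is equivalent to $\mathcal D^c(B)$.
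- There are no nonzero morphisms from $B\{m\}$ to an acyclic module.

All subcategories below are understood to be closed under grading shifts. Their Grothendieck groups are $\mathbb O_p$-modules, with $q$ acting by $\{1\}$.

The first part of the next lemma is the analogue of the two-out-of-three property in [QS, Section 3.5].

**Lemma 3.1.** *Let $\mathcal C\subset\mathcal H(B)$ be a thick subcategory.*

1. *Let $X_\bullet$ be a bounded complex of $p$-DG modules that is contractible as a complex of $B$-modules. If all terms but one lie in $\mathcal C$, then so does the remaining term, and $\sum(-1)^s[X_s]=0$ in $K_0(\mathcal C)$.*
2. *Let $V$ be a finite-dimensional $p$-complex. If $X\in\mathcal C$, then $V\otimes X\in\mathcal C$ and $[V\otimes X]=(\operatorname{gdim}V)[X]$. If $V\otimes X\in\mathcal C$ and $p\nmid\dim V$, then $X\in\mathcal C$.*

*Proof.* For (1), the kernels of the differentials break $X_\bullet$ into short exact sequences that split over $B$. For (2), filter $V$ with one-dimensional subquotients. If $p\nmid\dim V$, then $\Bbbk$ is a direct summand of $V^*\otimes V$, so $X$ is a direct summand of $V^*\otimes V\otimes X$. ∎

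**Lemma 3.2.** *Let $\mathcal A,\mathcal B\subset\mathcal H(B)$ be thick subcategories with $\operatorname{Hom}(\mathcal A,\mathcal B)=0$. Let $\mathcal C$ be the thick subcategory that they generate. Then $\mathcal A$ and $\mathcal B$ form a semi-orthogonal decomposition of $\mathcal C$, and*
$$K_0(\mathcal C)=K_0(\mathcal A)\oplus K_0(\mathcal B).$$

*Proof.* Consider the objects $X$ that fit in a triangle $X'\to X\to X''$ with $X'\in\mathcal A$ and $X''\in\mathcal B$. By orthogonality they form a triangulated subcategory, on which the triangle is functorial. An idempotent of $X$ therefore acts on the triangle. Idempotents split in $\mathcal H(B)$, so this subcategory is thick and equals $\mathcal C$. The map $[X]\mapsto([X'],[X''])$ gives the decomposition. ∎

A strictly full triangulated subcategory $\mathcal C'\subset\mathcal C$ is *dense* if every object of $\mathcal C$ is a summand of an object of $\mathcal C'$. By a theorem of Thomason [Th, Theorem 2.1 and Corollary 2.3], the map $K_0(\mathcal C')\to K_0(\mathcal C)$ is then injective. It is surjective if and only if $\mathcal C'=\mathcal C$.

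## 4 p-DG KLR algebras

### 4.1 Definitions

Let $\nu=\sum\nu_i\alpha_i$, and let $\mathrm{Pol}$ be the polynomial ring in the variables $x_{i,a}$ with $1\le a\le\nu_i$. We picture a thin word $w$ of weight $\nu$ as a row of colored strands. The $a$th strand of color $i$ carries the variable $x_{i,a}$. Let $\mathrm{Pol}_w$ be a copy of $\mathrm{Pol}$.

We realize the KLR algebra $R_\nu$ in its faithful representation on $\bigoplus_w\mathrm{Pol}_w$ [KL1, KL2, Ro]. It is generated by the projections $e(w)$, the variables, and the crossings $\psi_ke(w):\mathrm{Pol}_w\to\mathrm{Pol}_{s_kw}$. If $x$ and $x'$ are the variables of strands $k$ and $k+1$ of $w$, then
$$\psi_ke(w)f=\begin{cases}(f-f^{x\leftrightarrow x'})/(x-x')&\text{if }w_k=w_{k+1},\\(x-x')f&\text{if there is an arrow }w_{k+1}\to w_k,\\f&\text{otherwise.}\end{cases}$$
Variables have degree $2$, and $\psi_ke(w)$ has degree $-(\alpha_{w_k},\alpha_{w_{k+1}})$.

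Let $\mathbf w=i_1^{(n_1)}\cdots i_r^{(n_r)}$ be a thick word. Its letters divide the strands into blocks. Let $\mathrm{Pol}_{\mathbf w}\subset\mathrm{Pol}$ consist of the polynomials that are symmetric in each block. Let $\sigma_k$ be the sum of the variables in block $k$, and put $\mu_k=\sum_{l\le k}n_l\alpha_{i_l}$. Define an operator on $\mathrm{Pol}_{\mathbf w}$ by
$$d_{\mathbf w}=\mathfrak d+\sum_k\big(\langle\mu_k,\alpha_{i_k}\rangle-1\big)\sigma_k,\qquad\mathfrak d=\sum_{i,a}x_{i,a}^2\frac{\partial}{\partial x_{i,a}}.\tag{4.1}$$
We call the coefficient of $\sigma_k$ the *twist* of block $k$.

For $c\in\mathbb Z$, the operator $x^2\frac{\partial}{\partial x}+cx$ sends $x^m$ to $(m+c)x^{m+1}$, so its $p$th power vanishes. Hence $d_{\mathbf w}^p=0$.

Let $\partial$ be the commutator with $\bigoplus_wd_w$, the sum running over thin words. A direct computation gives
$$\partial e(w)=0,\qquad\partial x=x^2,\qquad\partial(\psi_ke(w))=-(\alpha_{w_k},\alpha_{w_{k+1}})\,\psi_kx'e(w)-\delta_{w_k,w_{k+1}}e(w).\tag{4.2}$$
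Thus $R_\nu$ is a $p$-DG algebra. This is the differential singled out in [KQ]. Read from bottom to top, the differential of a crossing either erases the crossing or puts a dot on the strand that moves to the left.

Put $R=\bigoplus_\nu R_\nu$. Since (4.2) is local, the embeddings $R_\mu\otimes R_\nu\to R_{\mu+\nu}$ commute with $\partial$. Induction along them defines a product $M\circ N$ of $p$-DG modules. It descends to an exact product on homotopy categories.

### 4.2 Induction products and simple modules

**Lemma 4.1.** *If $M$ is acyclic, then $M\circ N$ is acyclic for every $p$-DG module $N$.*

*Proof.* By the basis theorem for KLR algebras,
$$M\circ N=\bigoplus_{\sigma,v,v'}\psi_\sigma\otimes\big(e(v)M\otimes e(v')N\big),$$
where $\sigma$ runs over the shuffles of the two groups of strands and $v,v'$ run over thin words. Filter this space by the length of $\sigma$. Any diagram with at most $l$ crossings maps $M\otimes N$ into step $l$ of the filtration.

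At each crossing of $\psi_\sigma$, the strand that moves to the left comes from $N$. Dots slide through crossings modulo diagrams with fewer crossings. By (4.2), it follows that
$$\partial(\psi_\sigma e(vv'))\equiv\psi_\sigma\,\ell\,e(vv')$$
modulo such diagrams, where $\ell$ is a linear form in the variables of $N$ only.

The filtration is therefore $\partial$-stable. Its subquotients are direct sums of shifts of the $p$-complexes
$$(e(v)M,\partial)\otimes(e(v')N,\partial+\ell).$$
These are acyclic, because $e(v)M$ is a direct summand of $M$. ∎

**Lemma 4.2.** *Every graded simple $R_\nu$-module admits a $p$-DG structure.*

*Proof.* We use induction on the height of $\nu$. The one-dimensional module $L(i)$ has the zero differential.

Let $L$ be simple of weight $\nu\ne0$. By [KL1, Section 3.2], there are a vertex $i$, an integer $n\ge1$ and a simple module $L'$ with the following properties. Up to a shift, $L$ is the head of $M=L'\circ L(i)^{\circ n}$. Moreover $eM$ is a simple $R_{\nu-n\alpha_i}\otimes R_{n\alpha_i}$-module, where $e$ is the identity of this subalgebra.

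By induction, $M$ is a $p$-DG module. Since $eM$ is simple and generates $M$, the maximal submodule of $M$ is $\{m\mid eRm=0\}$. If $m$ belongs to it, then
$$er\,\partial(m)=\partial(erm)-e\,\partial(r)m=0\qquad\text{for all }r\in R .$$
So the maximal submodule is $\partial$-stable. ∎

### 4.3 Divided powers

**Definition 4.3.** Let $\mathbf w$ be a thick word with underlying thin word $w$, and let $\iota:\mathrm{Pol}_{\mathbf w}\to\mathrm{Pol}_w$ be the inclusion. Put
$$P_{\mathbf w}=R\iota\subset\operatorname{Hom}_\Bbbk\Big(\mathrm{Pol}_{\mathbf w},\bigoplus_v\mathrm{Pol}_v\Big).$$
We place $\iota$ in degree $-\sum_k\binom{n_k}2$, and let $\partial$ act by the commutator with the operators (4.1).

Let $\psi_0$ be the product of the longest divided difference operators of the blocks. It is a surjection onto $\mathrm{Pol}_{\mathbf w}$ followed by $\iota$. Hence $P_{\mathbf w}\cong R\psi_0$ is the usual projective module of divided powers.

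By (4.1), we have $\partial\iota=\ell\iota$. Here a block with variables $x_1,\dots,x_n$ contributes $-\sum_a(n-a)x_a$ to $\ell$. Thus $P_{\mathbf w}$ is a $p$-DG module, and
$$P_{\mathbf w\mathbf w'}\cong P_{\mathbf w}\circ P_{\mathbf w'} .$$
For a single vertex, these modules appear in [KQ, EQ2].

Call a map $\varphi:\mathrm{Pol}_{\mathbf w}\to\mathrm{Pol}_{\mathbf w'}$ *admissible* if it is the restriction of an element of $e(w')Re(w)$. Precomposition with $\varphi$ is then an $R$-module map $P_{\mathbf w'}\to P_{\mathbf w}$. This map commutes with $\partial$ whenever $\varphi$ intertwines $d_{\mathbf w}$ and $d_{\mathbf w'}$.

Two kinds of admissible maps will be used. Splitting a block into parts of sizes $a$ and $b$ is the inclusion map, and merging two such parts is a divided difference operator. Each induces a module map of degree $-ab$.

**Proposition 4.4.**

1. *There is an isomorphism of $p$-DG modules $P_{i^{(a)}i^{(b)}}\cong W\otimes P_{i^{(a+b)}}$, where $W$ is a $p$-complex of graded dimension ${a+b\brack a}$.*
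2. *If $i\neq j$ are not adjacent, then $P_{i^{(a)}j^{(b)}}\cong P_{j^{(b)}i^{(a)}}$.*
3. *If $n\ge p$, then $P_{i^{(n)}\mathbf v}$ is acyclic for every thick word $\mathbf v$.*

*Proof.* (1) The twists of $i^{(a)}i^{(b)}$ are $a-1$ and $a+b-1$. The twist of $i^{(a+b)}$ is $a+b-1$.

Let $V$ be the space of symmetric polynomials in $x_1,\dots,x_a$ of degree at most $b$ in each variable. It is stable under $\mathfrak d-b(x_1+\cdots+x_a)$. It is spanned by the Schur polynomials in an $a\times b$ box, which form a basis of $\mathrm{Pol}_{i^{(a)}i^{(b)}}$ over $\mathrm{Pol}_{i^{(a+b)}}$. Multiplication is therefore an isomorphism
$$V\otimes\mathrm{Pol}_{i^{(a+b)}}\longrightarrow\mathrm{Pol}_{i^{(a)}i^{(b)}},$$
and it intertwines the differentials.

The nilHecke algebra $R_{(a+b)\alpha_i}$ consists of all endomorphisms of $\mathrm{Pol}$ that are linear over the symmetric polynomials. Hence the components of this isomorphism and of its inverse are admissible. The claim follows with $W=V^*\{ab\}$.

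(2) The identity map of polynomials is admissible in both directions, and the twists agree.

(3) As a $p$-complex, $P_{i^{(n)}}$ is a shift of $\bigotimes_{a=1}^n\Bbbk[x_a]$, where factor $a$ has the differential $x_a^2\frac{\partial}{\partial x_a}-(n-a)x_a$. On the factor with $n-a=p-1$, this differential sends $x^m$ to $(m+1)x^{m+1}$. That factor is free over $H$, so $P_{i^{(n)}}$ is acyclic. Now apply Lemma 4.1. ∎

### 4.4 Serre complexes

The following complexes are modeled on those of Stošić [Sto]. Closely related $p$-DG complexes appear in [QS, Sections 7.3 and 8.3]. We give a direct construction.

**Proposition 4.5.** *Let $i,j$ be adjacent and $n>m\ge1$. Put*
$$C_s=P_{i^{(s)}j^{(m)}i^{(n-s)}}\{s(n-m-1)\}.$$
*There is a complex of $p$-DG modules*
$$0\to C_n\to C_{n-1}\to\cdots\to C_0\to0$$
*which is contractible as a complex of $R$-modules.*

*Proof.* Write $x_1,\dots,x_n$ and $y_1,\dots,y_m$ for the variables of colors $i$ and $j$. Let $\epsilon=1$ if the arrow is $i\to j$, and $\epsilon=0$ otherwise. Let $F_s=\mathrm{Pol}_{i^{(s)}j^{(m)}i^{(n-s)}}$. The twists of its three blocks are
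$$s-1,\qquad m-1-\epsilon s,\qquad n-1-(1-\epsilon)m.\tag{4.3}$$

For $f\in F_s$ and an $s$-element subset $S\subset\{1,\dots,n\}$, let $f(S)$ denote $f$ with the variables indexed by $S$ placed in the first block. Put
$$g(x)=x^{n-m-1}\prod_l(y_l-x)^{\epsilon},\qquad g'(x)=\prod_l(x-y_l)^{1-\epsilon}.$$
Define $D:F_{s-1}\to F_s$ and $h:F_{s+1}\to F_s$ by
$$(Df)(S)=\sum_{a\in S}\frac{g(x_a)\,f(S\setminus a)}{\prod_{b\in S\setminus a}(x_a-x_b)},\qquad(hf)(S)=\sum_{a\notin S}\frac{g'(x_a)\,f(S\cup a)}{\prod_{b\notin S\cup a}(x_a-x_b)} .$$

Up to sign, $D$ splits one strand off the right block, puts $n-m-1$ dots on it, moves it across the $j$-strands, and merges it into the left block. Similarly, $h$ moves one undotted strand from the left block to the right block. So both maps are admissible. The module map induced by $D$ has degree
$$-(n-s)+2(n-m-1)+m-(s-1)=n-m-1 .$$

*The map $D$ intertwines the differentials.* We have $\mathfrak d(x-x')=(x+x')(x-x')$. Hence $\mathfrak d$ multiplies the coefficient of $f(S\setminus a)$ in $(Df)(S)$ by the linear form
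$$(n-m-s+\epsilon m)\,x_a+\epsilon\sum_ly_l-\sum_{b\in S\setminus a}x_b .$$
Add this form to the twists (4.3) of $F_s$. The variables indexed by $S\setminus a$ receive the twist $s-2$. The $y_l$ receive $m-1-\epsilon(s-1)$. The variable $x_a$ receives $n-1-(1-\epsilon)m$, as do the variables outside $S$. These are exactly the twists of $F_{s-1}$, which proves the assertion.

*Contractibility.* Embed $\bigoplus_sF_s$ in the exterior algebra on $\theta_1,\dots,\theta_n$ over the fraction field of $\mathrm{Pol}$, by
$$f\longmapsto\sum_{S=\{a_1<\cdots<a_s\}}f(S)\prod_{k<l}(x_{a_k}-x_{a_l})\;\theta_{a_1}\wedge\cdots\wedge\theta_{a_s}.$$
Under this embedding,
$$D=\sum_ag(x_a)\,\theta_a\wedge(-),\qquad h=\sum_a\frac{g'(x_a)}{\prod_{b\ne a}(x_a-x_b)}\,\frac{\partial}{\partial\theta_a}.$$
Therefore $D^2=0$, and
$$Dh+hD=\sum_a\frac{g(x_a)g'(x_a)}{\prod_{b\ne a}(x_a-x_b)}=(-1)^{\epsilon m}.$$
The last equality is Lagrange interpolation, since $gg'$ has degree $n-1$ in $x$ and leading coefficient $(-1)^{\epsilon m}$.

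Precomposition with $D$ and $(-1)^{\epsilon m}h$ gives the complex and a contracting homotopy. ∎

## 5 The Grothendieck ring

### 5.1 The divided power form

**Definition 5.1.** We consider three thick subcategories of $\bigoplus_\nu\mathcal H(R_\nu)$:

- $\mathcal T$ is generated by all the $P_{\mathbf w}$;
- $\mathcal D$ is generated by the $P_w$ with $w$ thin;
- $\mathcal J$ is generated by the $P_{i^{(n)}\mathbf v}$ with $n\ge p$.

Let $\mathcal T^f\subset\mathcal T$ and $\mathcal D^f(R)\subset\mathcal D$ be the strictly full triangulated subcategories with the same generators, formed without passing to summands.

By Section 3, we have $\mathcal D\cong\mathcal D^c(R)$, so $K_0(\mathcal D)=K_0(R)$. The subcategories $\mathcal T^f$ and $\mathcal D^f(R)$ are dense. The induction product makes $K_0(\mathcal T)$ and $K_0(\mathcal D)$ into $\mathbb O_p$-algebras.

**Theorem 5.2.** *There is an algebra homomorphism $\Phi:U_{\mathbb O_p}\to K_0(\mathcal T)$ with $\Phi(E_{\mathbf w})=[P_{\mathbf w}]$. It has an $\mathbb O_p$-linear left inverse $\chi$, and it identifies $U_{\mathbb O_p}$ with $K_0(\mathcal T^f)$.*

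*Proof.* By Lemma 3.1 and Propositions 4.4 and 4.5, the classes $[P_{i^{(n)}}]$ satisfy (2.1)–(2.3). So $\Phi$ exists by Theorem 2.3.

Over any field, the split Grothendieck group of finitely generated graded projective $R$-modules is isomorphic to $U$, with $P_{\mathbf w}$ corresponding to $E_{\mathbf w}$. Moreover the graded simple modules are absolutely simple [KL1, KL2]. Choose representatives $L_b$ of the simple modules up to shift. Let $\xi_b\in U$ be the classes of their projective covers.

Give each $L_b$ a $p$-DG structure by Lemma 4.2. The functor $\operatorname{HOM}_R(-,L_b)$ is exact on homotopy categories, and it sends each $P_{\mathbf w}$ to a finite-dimensional $p$-complex. It therefore sends $\mathcal T$ to $\mathcal D^c(\Bbbk)$, whose Grothendieck group is $\mathbb O_p$. Put
$$\chi[Y]=\sum_b\overline{[\operatorname{HOM}_R(Y,L_b)]}\;\xi_b,\qquad\text{where }\bar q=q^{-1}.$$
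This map is $\mathbb O_p$-linear. For $Y=P_{\mathbf w}$, the coefficient of $\xi_b$ is the graded multiplicity of the projective cover of $L_b$ in $P_{\mathbf w}$. So $\chi[P_{\mathbf w}]=E_{\mathbf w}$, and $\chi\Phi=\mathrm{id}$.

By Thomason's theorem, $K_0(\mathcal T^f)$ is the subgroup of $K_0(\mathcal T)$ spanned by the shifts of the $[P_{\mathbf w}]$. This is the image of $\Phi$. ∎

### 5.2 Stratifying by divided powers

Theorem 5.2 shows that every relation of $u$ holds in $K_0(\mathcal T)$. To see that it holds in $K_0(\mathcal D)$, we show that the latter group embeds in the former. For a single vertex, the $p$th divided powers were studied in [EQ2, Q2].

**Proposition 5.3.** *For every thick word $\mathbf w$, the module $P_{\mathbf w}$ lies in the thick subcategory generated by $\mathcal D$ and $\mathcal J$. Moreover $E_{\mathbf w}\in u+\mathfrak J$.*

*Proof.* Call $\mathbf w$ *good* if both assertions hold. Induce the isomorphisms and complexes of Propositions 4.4 and 4.5 with $P_{\mathbf v}$ on the left and $P_{\mathbf v'}$ on the right. Together with Lemma 3.1 and the relations (2.1)–(2.3), this gives the following rules.

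- **(a)** If $p\nmid n$, the words $\mathbf v\,i^{(n)}\mathbf v'$, $\mathbf v\,i^{(n-1)}i\,\mathbf v'$ and $\mathbf v\,i\,i^{(n-1)}\mathbf v'$ are either all good or all not good. Here we use that $[n]$ is invertible in $\mathbb O_p$.
- **(b)** Interchanging neighboring letters whose colors are distinct and not adjacent preserves goodness.
- **(c)** Let $i,j$ be adjacent and $n\ge2$. If $\mathbf v\,i^{(s)}j\,i^{(n-s)}\mathbf v'$ is good for $1\le s\le n$, then $\mathbf v\,j\,i^{(n)}\mathbf v'$ is good.

For $\mathbf w=i_1^{(n_1)}\cdots i_r^{(n_r)}$, put $\alpha(\mathbf w)=\sum_k\lfloor n_k/p\rfloor$. If $\alpha(\mathbf w)>0$, let $\beta(\mathbf w)$ be the number of strands to the left of the first letter of thickness at least $p$. Otherwise put $\beta(\mathbf w)=0$. We use induction on the pair $(\alpha,\beta)$, ordered lexicographically.

By (a), we may replace $i^{(n)}$ with $i^{(n-1)}i$ whenever $p\nmid n$. This changes neither $\alpha$ nor $\beta$. So we may assume that each letter is thin or has thickness divisible by $p$.

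If $\alpha=0$, then $\mathbf w$ is thin, and hence good. If $\alpha>0$ and $\beta=0$, then $P_{\mathbf w}\in\mathcal J$ and $E_{\mathbf w}\in\mathfrak J$. In the remaining case, $\mathbf w=\mathbf v\,j\,i^{(n)}\mathbf v'$ with $\mathbf v$ thin and $n$ a positive multiple of $p$. There are three possibilities.

- If $j=i$, rule (a) replaces $\mathbf w$ with $\mathbf v\,i^{(n+1)}\mathbf v'$. This keeps $\alpha$ and lowers $\beta$.
- If $j\ne i$ is not adjacent to $i$, rule (b) keeps $\alpha$ and lowers $\beta$.
- If $j$ is adjacent to $i$, apply rule (c). When $p\nmid s$, we have $\lfloor s/p\rfloor+\lfloor(n-s)/p\rfloor=n/p-1$, so $\alpha$ drops. When $p\mid s$, we have $s\ge p$, so $\alpha$ is unchanged and $\beta$ drops.

In each case $\mathbf w$ is good by the induction hypothesis. ∎

**Theorem 5.4.** *The subcategories $\mathcal D$ and $\mathcal J$ form a semi-orthogonal decomposition of $\mathcal T$. There are direct sum decompositions*
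$$K_0(\mathcal T)=K_0(\mathcal D)\oplus K_0(\mathcal J),\qquad U_{\mathbb O_p}=u\oplus\mathfrak J,$$
*and $\Phi$ respects them.*

*Proof.* The objects of $\mathcal J$ are acyclic by Proposition 4.4(3), so $\operatorname{Hom}(\mathcal D,\mathcal J)=0$. By Proposition 5.3, the two subcategories generate $\mathcal T$. Lemma 3.2 gives the semi-orthogonal decomposition and the first direct sum.

Clearly $\Phi(u)\subset K_0(\mathcal D)$ and $\Phi(\mathfrak J)\subset K_0(\mathcal J)$. Since $\Phi$ is injective, $u\cap\mathfrak J=0$. Finally, $u+\mathfrak J=U_{\mathbb O_p}$ by Proposition 5.3. ∎

### 5.3 The small quantum group

We can now prove the main theorem.

**Theorem 5.5.** *The assignment $E_i\mapsto[P_i]$ extends to an injective homomorphism of $\mathbb O_p$-algebras $u\to K_0(R)$. Its image is $K_0(\mathcal D^f(R))$, and this is a direct summand of the $\mathbb O_p$-module $K_0(R)$. The homomorphism is surjective if and only if $\mathcal D^f(R)$ is idempotent complete.*

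*Proof.* By Theorem 5.4, $K_0(R)=K_0(\mathcal D)$ is a subalgebra of $K_0(\mathcal T)$, and it contains $\Phi(u)$. So $\Phi$ restricts to the required homomorphism. A left inverse is given by $\chi$ followed by the projection $U_{\mathbb O_p}\to u$ along $\mathfrak J$.

The image is the span of the $[P_w]$ with $w$ thin. The remaining assertions follow from Thomason's theorem, applied to the dense subcategory $\mathcal D^f(R)\subset\mathcal D$. ∎

**Example.** Let $p=2$, and let $i,j$ be adjacent. Then $[2]=0$ in $\mathbb O_2$, and the ordinary Serre relations already follow from $E_i^2=E_j^2=0$. In $U_{\mathbb O_2}$ we have $E_iE_jE_i=E_i^{(2)}E_j+E_jE_i^{(2)}$. Multiplying by $E_j$ on either side gives
$$E_iE_jE_iE_j=E_jE_i^{(2)}E_j=E_jE_iE_jE_i .$$
The middle expression involves a divided power that does not belong to $u$. Theorem 5.5 guarantees that every relation obtained through such divided powers holds in $K_0(R)$. Here the relation is $[P_{ijij}]=[P_{jiji}]$.

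### 5.4 Two consequences

The first consequence should be compared with [Lu, 35.4.2], where the graph is assumed to have no odd cycles.

**Corollary 5.6.** *The algebra $K_0(\mathcal D^f(R))\cong u$ is free over $\mathbb O_p$. As a right $u$-module it is isomorphic to the Weyl module $U_{\mathbb O_p}/\mathfrak J$ of highest weight $(p-1)\rho$. In particular,*
$$\sum_\nu\operatorname{rk}K_0(\mathcal D^f(R_\nu))\,e^\nu=\prod_{\gamma>0}\left(\frac{1-e^{p\gamma}}{1-e^{\gamma}}\right)^{\operatorname{mult}\gamma},$$
*where $\gamma$ runs over the positive roots of the Kac–Moody algebra of $\Gamma$.*

*Proof.* The isomorphism is given by Theorem 5.4. By (U1), the quotient $U/\sum_{i,\,n\ge p}E_i^{(n)}U$ is free over $A$. Over $\mathbb Q(q)$ it becomes the integrable highest weight module of highest weight $(p-1)\rho$. Its character is the displayed product, by the Weyl–Kac character and denominator formulas. ∎

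The algebra $u$ carries a symmetric bilinear form, determined by $(E_i,E_j)=\delta_{ij}$ and $(x,yy')=(r(x),y\otimes y')$. Let $\bar u$ be the quotient of $u$ by the radical of this form.

**Corollary 5.7.** *Let $\Gamma$ be a cycle with $N\ge3$ vertices, where $p\mid N$, and let $\delta=\sum_i\alpha_i$. Then $K_0(R_\delta)$ is not isomorphic to $\bar u_\delta$.*

*Proof.* A word of weight $\delta$ determines an acyclic orientation of $\Gamma$. Only the relations (2.2) apply in this weight. By Theorem 2.3, $u_\delta=(U_{\mathbb O_p})_\delta$ has a basis $\{E_o\}$ indexed by the acyclic orientations. The pairing $(E_o,E_{o'})$ is $q$ raised to the number of edges on which $o$ and $o'$ differ.

Extend this formula to the free module on all $2^N$ orientations. Let $c(o)$ be the number of clockwise edges of $o$, and put
$$y_+=\sum_o(-q)^{N-c(o)}E_o,\qquad y_-=\sum_o(-q)^{c(o)}E_o .$$
These elements and the form all factor over the edges. It follows that $y_+$ and $y_-$ are orthogonal to every acyclic orientation.

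Consider $y=y_+-(-q)^Ny_-$. Its coefficients at the two cyclic orientations are $1-q^{2N}$ and $0$. Both vanish, because $p\mid N$. Its coefficient at an orientation with $c(o)=1$ is $(-q)^{N-1}(1-q^2)\ne0$. So $y$ is a nonzero element of the radical in $u_\delta$.

Since $u_\delta$ is a free abelian group, $\bar u_\delta$ has strictly smaller rank than $u_\delta$. On the other hand, $K_0(R_\delta)$ contains $u_\delta$ by Theorem 5.5. ∎

## References

[EQ2] B. Elias and Y. Qi, *A categorification of quantum sl(2) at prime roots of unity*, Adv. Math. 299 (2016). arXiv:1503.05114.

[EQ3] B. Elias and Y. Qi, *Categorifying Hecke algebras at prime roots of unity, part I*. arXiv:2005.03128.

[Kh] M. Khovanov, *Hopfological algebra and categorification at a root of unity: the first steps*, J. Knot Theory Ramifications 25 (2016).

[KL1] M. Khovanov and A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).

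[KL2] M. Khovanov and A. Lauda, *A diagrammatic approach to categorification of quantum groups II*, Trans. Amer. Math. Soc. 363 (2011).

[KQ] M. Khovanov and Y. Qi, *An approach to categorification of some small quantum groups*, Quantum Topol. 6 (2015), 185–311.

[Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[Q1] Y. Qi, *Hopfological algebra*, Compos. Math. 150 (2014).

[Q2] Y. Qi, *A categorification of a quantum Frobenius map*, J. Inst. Math. Jussieu 18 (2019).

[QS] Y. Qi and J. Sussan, *p-DG cyclotomic nilHecke algebras II*. arXiv:1811.04372.

[Ro] R. Rouquier, *2-Kac–Moody algebras*. arXiv:0812.5023.

[Ste] A. Stephens, *A categorification of the positive half of quantum $\mathfrak{sl}_3$ at a prime root of unity*, Ph.D. thesis, University of Oregon.

[Sto] M. Stošić, *Indecomposable 1-morphisms of $\dot{\mathcal U}_3^+$ and the canonical basis of $U_q^+(\mathfrak{sl}_3)$*, preprint, 2011.

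[Th] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997), 1–27.
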